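\documentclass{siamart190516}
\usepackage{amsfonts,amssymb}
\newcommand{\Htran}{\mathsf{H}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\expt}{\mathsf{E}}
\newcommand{\fro}{\mathsf{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\region}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\order}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\providecommand{\spa}[1]{\mathsf{span}\{#1\}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{\lVert#1\rVert_{\star}}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp pole error bounds for eigensolvers based on rational approximation of a sketched resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\headers{Sharp pole error bounds for sketched resolvents}{}
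\maketitle

\begin{abstract}
Eigenvalues of a holomorphic matrix function can be computed as poles of a rational approximation of its sketched resolvent. Shao and Nakatsukasa proved that these poles converge when the approximant has no spurious poles, but left the constants and the gain from block probing unquantified. We determine the worst-case error exactly to leading order, for every pole order and every number of spurious poles, and give explicit inclusion regions for simple poles. For Gaussian probing with block size $b$, we bound the condition number of an eigenvalue by $\Delta^{-1-1/b^{2}}$ times a prefactor that is at most linear in the number of poles. Here $\Delta$ is the product of the pseudohyperbolic distances to the other eigenvalues. No assumption on eigenvectors or Jordan structure is needed. A lower bound for normal matrices shows that the exponent is optimal. For simple eigenvalues, approximants with rank-one residues lower the exponent to $2/b$.
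\end{abstract}

\section{Introduction}
We study a method for the nonlinear eigenvalue problem (NEP) \cite{GT}
\begin{equation*}
 T(\lambda)v=0,\qquad \lambda\in\region,\quad 0\neq v\in\C^{n}.
\end{equation*}
Here $\region$ is the interior of a Jordan curve, and $T$ is holomorphic near $\overline{\region}$ and invertible on $\partial\region$. Given probing matrices $\Omega_L\in\C^{n\times b_L}$ and $\Omega_R\in\C^{n\times b_R}$, the method forms
\begin{equation*}
 F(z)=\Omega_L^{\Htran}T(z)^{-1}\Omega_R
\end{equation*}
and approximates its $s=b_Lb_R$ entries by rational functions with a common denominator, usually by the (set-valued) AAA algorithm \cite{AAA,Lietaert}. The poles of the approximant $R$ are returned as eigenvalues. The scalar version goes back to \cite{AT,BST}, and the block version with $b_L=b_R=b$ was analyzed by Shao and Nakatsukasa \cite{SN}.

Let $\eps$ be the error of $R$ on $\partial\region$. The main convergence result of that analysis, \cite[Thm.~3.4]{SN}, assumes that $F$ and $R$ have equally many poles in $\region$, all simple. It states that the two node polynomials differ by $\order(\eps)$ once $\eps$ is small enough. A companion result, \cite[Thm.~3.2]{SN}, treats multiple poles, again with no more poles in $R$ than in $F$. The constants are not specified, although they decide the accuracy in practice: with nine well-separated eigenvalues, the example in \cite[Sec.~1]{SN} already loses about four more digits at the center of the domain than near its boundary. This leaves three questions.
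\begin{enumerate}
 \item What is the constant, how small must $\eps$ be, and what do spurious poles change?\label{Q1}
 \item How much does block probing improve the constant?\label{Q2}
 \item Can a larger block size replace zooming in, that is, subdividing $\region$?\label{Q3}
\end{enumerate}

\Cref{sec:cond} answers Question~\ref{Q1}. \Cref{thm:exact} identifies a number $C_j$ such that the worst-case error at a pole $\lambda_j$ of order $p_j$, with $k$ spurious poles allowed, is asymptotically $(C_j\eps)^{1/(p_j+k)}$. For simple poles, \cref{thm:incl} gives inclusion regions as soon as $\eps\sum_jC_j<1/2$.

\Cref{sec:probing} answers Question~\ref{Q2} and contains our main result, \cref{thm:main}. Let $m$ be the number of poles, and let $\Delta_j$ be the product of the pseudohyperbolic distances from $\lambda_j$ to the other poles. For a semisimple eigenvalue and Gaussian probing with $b\ge2$, the theorem gives
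\begin{equation}\label{eq:intro}
 \expt\, C_j\le 5\Bigl(1+\frac mb\Bigr)\,\widetilde\kappa_j^{\,1-2/b}\,\norm{T}_\infty\,\Delta_j^{-1-1/b^2},
\end{equation}
where $\widetilde\kappa_j$ is the ordinary condition number of $\lambda_j$. The factor $\Delta_j^{-1}$ is often exponentially large in $m$, so its exponent is what matters. \Cref{thm:sharp} shows that this exponent is optimal.

The answer to Question~\ref{Q3} is therefore negative. A single probing vector gives the exponent $2$, and no block size brings it below $1$. \Cref{sec:rankone} shows that this barrier comes from the common denominator: approximants with rank-one residues achieve the exponent $2/b$.

For scalar data, the exponent $2$ agrees with the known rates for super-resolution of clustered nodes \cite{BGY}. Pole sensitivities of Hankel and Loewner pencils are studied in \cite{Der,ZGA}, and pole convergence of vector-valued interpolants in \cite{Prad}. Lower bounds for system identification that depend on the ratio $m/s$ appear in \cite{SLM}.

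The closest probabilistic results concern small-block Lanczos \cite{Shao,CEMMR,KS}, a connection pointed out in \cite{SN}. Chen et al.\ \cite{CEMMR} obtain a polynomial prefactor with six times the optimal gap exponent. Kressner and Shao \cite{KS} obtain the optimal exponent, for a higher-order gap, with a prefactor exponential in $m$. These results bound a different quantity, and they neither imply ours nor follow from it. They use that the sketched eigenvectors of a symmetric matrix are independent. For an NEP, different eigenvalues may even share an eigenvector, and \cref{lem:gauss,lem:transfer} take the place of independence.

Our analysis is purely theoretical. As in \cite[Thms.~3.2 and~3.4]{SN}, the error is measured on all of $\partial\region$ rather than at sample points.

\paragraph{Notation}
We write $\norm{\cdot}$ and $\norm{\cdot}_\fro$ for the spectral and Frobenius norms, and $\norm{\cdot}_\infty$ and $\norm{\cdot}_{\fro,\infty}$ for their maxima over $\partial\region$. Gaussian matrices have independent standard complex normal entries. The set $\A$ consists of the scalar or matrix functions that are holomorphic in $\region$ and continuous on $\overline\region$. A function is \emph{admissible} if it has these properties apart from finitely many poles in $\region$. Poles are counted by their order.

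For $\lambda\in\region$, let $\varphi_\lambda\in\A$ map $\region$ conformally onto the unit disk, with $\varphi_\lambda(\lambda)=0$ and $\varphi_\lambda'(\lambda)>0$. Then $\rho(z,\lambda)=\abs{\varphi_\lambda(z)}$ is the pseudohyperbolic metric \cite[Ch.~I]{Garnett}. As $z\to\lambda$ we have $\abs{z-\lambda}\sim\rho(z,\lambda)/\varphi_\lambda'(\lambda)$. The conformal radius $1/\varphi_\lambda'(\lambda)$ lies between one and four times the distance from $\lambda$ to $\partial\region$.

\section{Conditioning of the poles}\label{sec:cond}
In this section, $F$ may be any admissible matrix function. Denote its distinct poles by $\lambda_i$ and their orders by $p_i$. Put $m=\sum_ip_i$, $\varphi_i=\varphi_{\lambda_i}$, and
\begin{equation*}
 B=\prod_i\varphi_i^{p_i},\qquad B_j=B/\varphi_j^{p_j},\qquad
 \Delta_j=\abs{B_j(\lambda_j)}=\prod_{i\neq j}\rho(\lambda_i,\lambda_j)^{p_i}.
\end{equation*}
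The quantity $\Delta_j$ is familiar from Carleson's interpolation theorem \cite[Ch.~VII]{Garnett}. For scalar $g\in\A$, consider the Nehari-type distance
\begin{equation*}
 \nu(g)=\inf_{N\in\A}\norm{gF-N}_{\fro,\infty}.
\end{equation*}
It vanishes exactly when $gF$ has no poles, that is, when $g\in B\A$. Hence $\nu$ is a norm on the $m$-dimensional space $\A/B\A$, and we may define
\begin{equation}\label{eq:defC}
 K_j=\sup\{\abs{g(\lambda_j)}:\nu(g)\le1\},\qquad C_j=K_j/\Delta_j.
\end{equation}
Given an admissible $R$, let $\widehat B$ be the product of $\varphi_{\widehat\lambda}$ over its poles $\widehat\lambda$. Since $\widehat BR\in\A$ and $\abs{\widehat B}=1$ on $\partial\region$,
\begin{equation}\label{eq:key}
 \norm{F-R}_{\fro,\infty}\le\eps\quad\Longrightarrow\quad
 \nu(\widehat B)\le\eps\quad\text{and}\quad\abs{\widehat B(\lambda_j)}\le K_j\eps .
\end{equation}

\subsection{The worst-case error}
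Let $e_j(\eps,k)$ be the supremum of the $\rho$-distance from $\lambda_j$ to the nearest pole of $R$, over all admissible $R$ with at most $m+k$ poles and $\norm{F-R}_{\fro,\infty}\le\eps$. The distance is taken to be $1$ if $R$ has no pole.

\begin{theorem}\label{thm:exact}
For every $j$ and every integer $k\geq0$,
\begin{equation*}
 e_j(\eps,k)=(1+o(1))\,(C_j\eps)^{1/(p_j+k)}\qquad\text{as }\eps\to0.
\end{equation*}
The same holds if $R$ is required to be rational.
\end{theorem}

Thus $C_j$ is the exact condition number of $\lambda_j$, and in the worst case each spurious pole acts like one more unit of multiplicity. In particular, the $\order(\eps)$ rate of \cite[Thm.~3.4]{SN} fails if a single extra pole is allowed.

\begin{proof}[Proof of \cref{thm:exact}]
For the upper bound, take any sequence of approximants with $\eps\to0$. Pass to a subsequence along which the number of poles is constant, the poles converge in $\overline\region$, and $\widehat B$ converges locally uniformly. The limit of $\widehat B$ is a unimodular constant times the product of $\varphi_\zeta$ over the limit points $\zeta$ that lie in $\region$. By \cref{eq:key}, $\widehat B\to0$ in $\A/B\A$, so the limit vanishes to order at least $p_i$ at each $\lambda_i$. Hence at least $p_i$ poles tend to $\lambda_i$.

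Select $p_i$ of them for each $i\neq j$. Together they contribute the factor $\Delta_j+o(1)$ to $\abs{\widehat B(\lambda_j)}$. At most $p_j+k$ poles remain. If $d\le 1$ is the distance from $\lambda_j$ to the nearest pole, then \cref{eq:key} gives $(\Delta_j+o(1))\,d^{\,p_j+k}\le K_j\eps$.

For the lower bound, take $g$ with $\nu(g)<1$ and $g(\lambda_j)\ne0$. Take $N\in\A$ such that $E=gF-N$ satisfies $\norm{E}_{\fro,\infty}\le1$. For small $t>0$, set
\begin{equation*}
 q_t=B\varphi_j^{k}+tg,\qquad R_t=F-tE/q_t .
\end{equation*}
Then $q_tR_t=B\varphi_j^kF+tN\in\A$, so the poles of $R_t$ are among the zeros of $q_t$. By Rouch\'e's theorem there are $m+k$ such zeros, and they approach the poles of $F$ as $t\to0$. The error of $R_t$ is at most $\eps=t/(1-t\norm{g}_\infty)$. Each zero $z$ that approaches $\lambda_j$ satisfies
\begin{equation*}
 \rho(z,\lambda_j)^{p_j+k}=\frac{t\abs{g(z)}}{\abs{B_j(z)}}=(1+o(1))\frac{\abs{g(\lambda_j)}}{\Delta_j}\,\eps .
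\end{equation*}
Now let $\abs{g(\lambda_j)}$ approach $K_j$.

Finally, $R_t$ is an element of $\A$ divided by a polynomial of degree at most $m+k$. Polynomials are dense in $\A$ by Mergelyan's theorem. So $R_t$ can be made rational at an extra error $o(\eps)$, without creating poles.
\end{proof}

\subsection{Inclusion regions}
For simple poles, the setting of \cite[Thm.~3.4]{SN}, the same numbers $C_j$ give bounds for finite $\eps$. The argument is modeled on Gershgorin-type inclusions for polynomial zeros \cite{BH}.

\begin{theorem}\label{thm:incl}
Let all poles of $F$ be simple, and let $R$ be admissible with $\norm{F-R}_{\fro,\infty}\le\eps$. Put $\mu_i=C_i\eps$ and assume that $\mu=\sum_i\mu_i<1/2$. Then $R$ has $m+k$ poles for some $k\ge0$, and the following hold.
\begin{enumerate}
 \item[(a)] There are distinct indices $\ell_1,\dots,\ell_m$ in the list of poles $\widehat\lambda_1,\dots,\widehat\lambda_{m+k}$ such that $\rho(\widehat\lambda_{\ell_i},\lambda_i)\le2(m+k)(2\mu)^{1/(k+1)}$ for all $i$.
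 \item[(b)] Let $k=0$ and $\eta_j=\mu+2\sum_{i\neq j}\mu_i/\rho(\lambda_i,\lambda_j)$. Suppose that $\eta_j<1$ and that $r_j=\mu_j/(1-\eta_j)$ is less than $\frac12\rho(\lambda_i,\lambda_j)$ for all $i\ne j$. Then exactly one pole $\widehat\lambda$ of $R$ satisfies $\rho(\widehat\lambda,\lambda_j)\le r_j$.
\end{enumerate}
\end{theorem}

Since $\eta_j=\order(\eps)$, the radius in (b) is asymptotically the best possible one.

\begin{proof}
Let $h=\sum_i\widehat B(\lambda_i)B_i/B_i(\lambda_i)$. By \cref{eq:key}, $\abs{h}\le\sum_i\mu_i\abs{B_i}\le\mu$. As $h$ interpolates $\widehat B$ at every $\lambda_i$, we can write $\widehat B-h=Bw$ with $w\in\A$.

For $0\le t\le1$, the function $Bw+th=\widehat B-(1-t)h$ has modulus at least $1-\mu$ on $\partial\region$. Its zeros therefore stay in $\region$ and move along continuous paths. At $t=0$ they are $\lambda_1,\dots,\lambda_m$ and the zeros $\zeta_1,\dots,\zeta_k$ of $w$. At $t=1$ they are the poles of $R$. The minimum modulus principle gives $\abs{w(z)}\ge(1-\mu)\prod_l\rho(z,\zeta_l)$. Hence every point $z$ on these paths, other than the $\lambda_i$, satisfies
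\begin{equation}\label{eq:region}
 (1-\mu)\prod_{l=1}^k\rho(z,\zeta_l)\le\frac{\abs{h(z)}}{\abs{B(z)}}\le\sum_{i=1}^m\frac{\mu_i}{\rho(z,\lambda_i)} .
\end{equation}
It follows that the paths lie in the union of the $m+k$ disks of radius $(2\mu)^{1/(k+1)}$ around their starting points. Each path stays in one component of this union, which proves (a).

In case (b), suppose that $\rho(z,\lambda_j)$ exceeds $r_j$ but is at most $\frac12\rho(\lambda_i,\lambda_j)$ for all $i\neq j$. Then the right-hand side of \cref{eq:region} is smaller than $(1-\eta_j)+(\eta_j-\mu)=1-\mu$. So no path enters or leaves the closed disk of radius $r_j$ around $\lambda_j$, and exactly one path starts there.
\end{proof}

\section{Effect of block probing}\label{sec:probing}
We return to $F=\Omega_L^\Htran T^{-1}\Omega_R$ with independent Gaussian $\Omega_L$ and $\Omega_R$. Let $p_i$ be the order of the pole of $T^{-1}$ at the eigenvalue $\lambda_i$, and set
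\begin{equation*}
 S_i=\lim_{z\to\lambda_i}\varphi_i(z)^{p_i}T(z)^{-1},\qquad W_i=\Omega_L^\Htran S_i\Omega_R .
\end{equation*}
Almost surely all $W_i$ are nonzero, so that $F$ has the same poles and orders as $T^{-1}$.

Let $P_j$ be any \emph{principal part} of $T^{-1}$ at $\lambda_j$. By this we mean that $\varphi_j^{p_j}P_j\in\A$ and that $T^{-1}-P_j$ is holomorphic at $\lambda_j$. Then $P_jT$ and $TP_j$ belong to $\A$, and we define
\begin{equation*}
 \kappa_j=\max\{\norm{P_jT}_\infty,\norm{TP_j}_\infty\}.
\end{equation*}
This number measures the conditioning of $\lambda_j$ as an eigenvalue of $T$. For $T(z)=A-zI$ and the usual principal part, it is the norm of the spectral projector. For a semisimple eigenvalue ($p_j=1$) of any NEP, the choice $P_j=S_j/\varphi_j$ gives
\begin{equation*}
 1\le\kappa_j\le\widetilde\kappa_j:=\norm{T}_\infty\norm{S_j}.
\end{equation*}
If $\lambda_j$ is simple, with unit left and right eigenvectors $u$ and $v$, then $\widetilde\kappa_j=\varphi_j'(\lambda_j)\norm{T}_\infty/\abs{u^\Htran T'(\lambda_j)v}$. This is the usual condition number, measured in the metric $\rho$.

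\subsection{The main bound}
\begin{theorem}\label{thm:main}
Let $b_L\ge b_R\geq 1$ and $b_L\ge2$. Put $s=b_Lb_R$ and $\gamma=2-1/b_L-1/b_R$. For every eigenvalue $\lambda_j$ of $T$ in $\region$,
\begin{equation}\label{eq:main}
 \expt\, C_j\le\frac{5}{\sqrt s}\,\bigl(\kappa_j\sqrt{m+b_L}\,\bigr)^{\gamma}\,\frac{\Delta_j^{-1-1/s}}{\norm{S_j}} .
\end{equation}
\end{theorem}

The bound does not depend on $n$, and it involves the other eigenvalues only through $m$ and $\Delta_j$. Markov's inequality turns it into a high-probability bound on $C_j$, and on the quantity $\mu$ in \cref{thm:incl}.

For a semisimple eigenvalue, $b_L=b_R=b$ gives \cref{eq:intro}. The choice $b_L=s$, $b_R=1$ gives
\begin{equation}\label{eq:onesided}
 \expt\, C_j\le5\sqrt{1+m/s}\;\norm{T}_\infty\,\Delta_j^{-1-1/s},
\end{equation}
in which the condition number of $\lambda_j$ no longer appears. Thus a $b^2\times1$ sketch achieves the same exponent as a $b\times b$ sketch, with one linear solve per sample point.

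\begin{remark}
Suppose we zoom in to a subdomain containing $\lambda_j$ and keep $P_j$. Then none of $m$, $\kappa_j$ and $\Delta_j^{-1}$ increases, by the maximum principle and the Schwarz--Pick lemma. If $\eps/\norm{S_j}$ is kept fixed, the resulting leading-order bound on the Euclidean error decreases at least linearly with the conformal radius, for every pole order. In \cite[Sec.~3.1]{SN}, linear scaling is derived under the assumption that the constant stays bounded.
\end{remark}

\subsection{A formula for the condition number}
Fix $j$. After a change of variables by $\varphi_j$, we may assume that $\region$ is the unit disk, $\lambda_j=0$ and $\varphi_j(z)=z$. We drop the index $j$ from $p_j$, $S_j$, $W_j$, $P_j$, $\kappa_j$ and $\Delta_j$.

We identify $\C^{b_L\times b_R}$, with the Frobenius inner product, with $\C^s$. Let $L^2$ be the space of square-integrable $\C^s$-valued functions on the circle, with normalized arc length, and let $H^2$ be its Hardy subspace. For admissible $f$, denote by $[f]$ its class in the Hilbert space $L^2/H^2$. Then $[f]=0$ exactly when $f$ has no poles. A \emph{module} is a finite-dimensional space of such classes that is invariant under multiplication by $z$.

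The next lemma is the classical Blaschke--Potapov factorization; see \cite{Potapov,BGR}. We include the construction because it is used later.

\begin{lemma}\label{lem:BP}
Let $\M$ be a module on which multiplication by $z$ has the eigenvalues $a_1,\dots,a_d$, listed with algebraic multiplicity in any order. There are rank-one orthogonal projectors $\Pi_1,\dots,\Pi_d$ on $\C^s$ such that
\begin{equation*}
 \Theta=(I-\Pi_d+\varphi_{a_d}\Pi_d)\cdots(I-\Pi_1+\varphi_{a_1}\Pi_1)
\end{equation*}
satisfies $\dist([f],\M)=\norm{[\Theta f]}$ for all admissible $f$. The function $\Theta$ is unitary on the circle, and $\M$ determines it up to a constant unitary factor on the left.
\end{lemma}
\begin{proof}
An eigenvector for $a_1$ has the form $[w/\varphi_{a_1}]$. Let $\Pi_1$ project onto $w$, and let $\Theta_1=I-\Pi_1+\varphi_{a_1}\Pi_1$. Then $\Theta_1$ is unitary on the circle and $\Theta_1^{-1}H^2=H^2+\spa{w/\varphi_{a_1}}$. So the map $[f]\mapsto[\Theta_1f]$ annihilates the eigenvector, is isometric on its orthogonal complement, and commutes with multiplication by $z$. It sends $\M$ to a module with eigenvalues $a_2,\dots,a_d$, and we continue by induction.

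If $\Theta'$ is another such product, then $\Theta'\Theta^{-1}$ and its inverse have no poles and are unitary on the circle. By the maximum principle, $\Theta'\Theta^{-1}$ is unitary throughout the disk and hence constant.
\end{proof}

We apply the lemma to the module of the poles other than $\lambda_j$,
\begin{equation*}
 \M_0=\{[gz^pF]:g\in\A\}\cong\A/B_j\A .
\end{equation*}
Its eigenvalues are the $\lambda_i$ with $i\neq j$, each with multiplicity $p_i$. From now on, $\Theta$ denotes the product associated with $\M_0$. We obtain
\begin{equation}\label{eq:det}
 \abs{\det\Theta(0)}=\Delta,\qquad
 \tn{Y}:=\dist([Y/z],\M_0)=\norm{\Theta(0)Y}\quad\text{for }Y\in\C^s .
\end{equation}
We write $\dist_\star$ for the distance in the Hilbert norm $\tn{\cdot}$, and put $\tau=\tn{W}$.

\begin{proposition}\label{prop:formula}
For any probing matrices with all $W_i\neq0$, we have $K_j\le1/\tau$. Equality holds if $p=1$.
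\end{proposition}
\begin{proof}
For $g,N\in\A$, the function $\Theta z^p(gF-N)$ belongs to $\A$ and takes the value $g(0)\Theta(0)W$ at $0$. The maximum principle gives $\abs{g(0)}\tau\le\nu(g)$.

Let $p=1$ and $E=\Theta^{-1}\Theta(0)W/z$, so that $\norm{E}_{\fro,\infty}=\tau$. Since $\Theta(E-W/z)$ has no poles, $[E]=[W/z]+[g_1zF]$ for some $g_1\in\A$. Moreover, $[W/z]=[B_jF/B_j(0)]$. Hence $g=B_j/B_j(0)+zg_1$ satisfies $g(0)=1$ and $gF-E\in\A$. Thus $\nu(g)\le\tau$.
\end{proof}

Since $\norm{\Theta(0)}\le1$, a simple pole always satisfies
\begin{equation}\label{eq:floor}
 C_j\ge\frac{1}{\norm{W_j}_\fro\,\Delta_j},\qquad\text{and}\qquad C_j=\frac{1}{\abs{W_j}\,\Delta_j^{2}}\quad\text{if }s=1 .
\end{equation}
The example in \cite[Sec.~1]{SN} has the eigenvalues $0.1,\dots,0.9$ in the disk with center and radius $1/2$. For unit residues, \cref{eq:floor} gives worst-case Euclidean errors of about $3.7\eps$ at $0.1$ and $1.1\cdot10^5\eps$ at $0.5$. This is in line with the reported errors of $2.6\cdot10^{-15}$ and $1.2\cdot10^{-11}$.

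\subsection{Sketching dependent eigenvectors}
By \cref{eq:det}, the geometric mean of the singular values of $\Theta(0)$ is $\Delta^{1/s}$. If $W$ were independent of $\Theta$, this would suffice to bound $\tau$ from below. For a general NEP it is not independent, so we need another way to show that $W$ is not an unusually short vector for $\tn{\cdot}$. We use Gaussian integration by parts, applied to a log-determinant.

\begin{lemma}\label{lem:gauss}
Let $X_1,\dots,X_q$ be linear maps from $\C^d$ to a Hilbert space, and let $X=\sum_\alpha\omega_\alpha X_\alpha$ with a Gaussian vector $\omega$. There is a random variable $Z\ge0$ with $\expt Z\le d$ such that, almost surely,
\begin{equation*}
 \sum_{\alpha=1}^q\dist(X_\alpha c,\mathsf{range}\,X)^2\le Z\norm{Xc}^2\qquad\text{for all }c\in\C^d .
\end{equation*}
\end{lemma}
\begin{proof}
Let $\Pi$ be the orthogonal projector onto the range of $X$, and let $H=\sum_\alpha X_\alpha^\Htran(I-\Pi)X_\alpha$. For $t>0$, put $G=X^\Htran X+tI$ and $\ell=\log\det G$. With Wirtinger derivatives in $\omega_\alpha$,
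\begin{equation*}
 \partial_\alpha\ell=\Tr(G^{-1}X^\Htran X_\alpha),\qquad
 \bar\partial_\alpha\partial_\alpha\ell=\Tr\bigl(G^{-1}X_\alpha^\Htran(I-XG^{-1}X^\Htran)X_\alpha\bigr).
\end{equation*}
Since $XG^{-1}X^\Htran\preceq\Pi$, we have $\sum_\alpha\bar\partial_\alpha\partial_\alpha\ell\ge Z_t:=\Tr(G^{-1}H)$. For smooth $f$ that grows at most polynomially together with its derivatives, $\expt\,\bar\partial_\alpha f=\expt\,\omega_\alpha f$. Therefore
\begin{equation*}
 \expt Z_t\le\expt\sum_\alpha\omega_\alpha\partial_\alpha\ell=\expt\,\Tr(G^{-1}X^\Htran X)\le d .
\end{equation*}
As $t\downarrow0$, the variable $Z_t$ increases to a limit $Z$ with $\expt Z\le d$. Letting $t\downarrow0$ in $H\preceq Z_tG$ gives $H\preceq ZX^\Htran X$.
\end{proof}

When the range of $X$ is a module, the directions $X_\alpha$ can be combined with holomorphic coefficients. This lets us remove all poles but one. Write $L=\Omega_L^\Htran$.

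\begin{lemma}\label{lem:transfer}
Fix $\Omega_R$ and put $\Psi=z^pT^{-1}\Omega_R$. Let $h\in\A$ be a row vector with $h\Psi\in\A$, and let $\Y$ be a subspace of $\C^{n\times b_R}$ of dimension at most $d$. Assume that $h$ and $\Y$ do not depend on $L$. There is a random variable $Z$ with $\expt Z\le m-p+d$ such that
\begin{equation*}
 \sum_{a=1}^{b_L}\dist_\star\bigl(e_ah(0)Y,\;L\Y\bigr)^2\le\norm{h}_\infty^2\,Z\,\tn{LY}^2
\end{equation*}
for all $Y\in\Y$ and every orthonormal basis $e_1,\dots,e_{b_L}$ of $\C^{b_L}$.
\end{lemma}
\begin{proof}
The left-hand side is a squared Hilbert--Schmidt norm, so it suffices to treat the standard basis. For $Y\in\Y$ and polynomials $g$ of degree less than $m-p$, define
\begin{equation*}
 X(g,Y)=[Lf],\qquad f=g\Psi+Y/z .
\end{equation*}
This map is linear in $L$. The coefficient of the entry $L_{al}$ is $(g,Y)\mapsto[e_af_l]$, where $f_l$ is the $l$th row of $f$. The range of $X$ is the module $\M_1=\M_0+[L\Y/z]$. Let $\Theta_1$ be its product from \cref{lem:BP}.

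Given $Y$, choose $g$ with $\norm{X(g,Y)}=\tn{LY}$. Then \cref{lem:gauss} yields
\begin{equation*}
 \sum_{a,l}\norm{[\Theta_1(e_af_l)]}^2\le Z\tn{LY}^2 .
\end{equation*}
Represent each class $[\Theta_1(e_af_l)]$ by its element of least $L^2$ norm, multiply by $h_l$, and sum over $l$. The Cauchy--Schwarz inequality on the circle gives
\begin{equation*}
 \norm{[\Theta_1(e_ahf)]}^2\le\norm{h}_\infty^2\sum_l\norm{[\Theta_1(e_af_l)]}^2 .
\end{equation*}
Since $h\Psi\in\A$, we have $[e_ahf]=[e_ah(0)Y/z]$. The distance from this class to $\M_1$ is $\dist_\star(e_ah(0)Y,L\Y)$. Summing over $a$ completes the proof.
\end{proof}

By transposition, the lemma also holds with the roles of $L$ and $\Omega_R$ exchanged.

\begin{proof}[Proof of \cref{thm:main}]
Scale $T$ so that $\norm{S}=1$, and take unit vectors with $Su=v$ and $S^\Htran v=u$. Put $x=Lv$ and $y=\Omega_R^\Htran u$. Choose orthonormal bases $\{e_a\}$ of $\C^{b_L}$ and $\{f_c\}$ of $\C^{b_R}$, depending only on $x$ and $y$, with $e_1=x/\norm x$ and $f_1=y/\norm y$. The functions $Q=PT$ and $Q'=TP$ satisfy $Qz^pT^{-1}=z^pT^{-1}Q'=z^pP\in\A$. Evaluating at $0$ gives $Q(0)S=SQ'(0)=S$.

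\emph{Step 1: varying $L$.} Apply \cref{lem:transfer} with $h=v^\Htran Q$ and $\Y=\spa{S\Omega_R}$. Since $h(0)S\Omega_R=y^\Htran$, we get
\begin{equation}\label{eq:left}
 \sum_{a}\dist_\star(e_ay^\Htran,\spa{W})^2\le\kappa^2Z_L\tau^2,\qquad\expt[Z_L\mid\Omega_R]\le m .
\end{equation}

\emph{Step 2: varying $\Omega_R$.} Fix $L$. Apply the transposed lemma with the column $h=Q'u$ and the space
\begin{equation*}
 \Y'=\spa{LS,\;e_2u^\Htran,\dots,e_{b_L}u^\Htran}.
\end{equation*}
We have $Sh(0)=Su$ and $u^\Htran h(0)=v^\Htran Sh(0)=1$. Hence $Yh(0)=Yu$ for $Y\in\Y'$. With $\mathcal S=\Y'\Omega_R$, we get for all $Y\in\Y'$
\begin{equation}\label{eq:right}
 \sum_{c}\dist_\star(Yuf_c^\Htran,\mathcal S)^2\le\kappa^2Z_R\tn{Y\Omega_R}^2,\qquad\expt[Z_R\mid L]\le m+b_L .
\end{equation}

\emph{Step 3: comparing volumes.} Put $Y_1=LS$. For $a\ge2$, put $Y_a=e_au^\Htran-\alpha_aLS$, where $\alpha_a$ minimizes $\tn{e_ay^\Htran-\alpha W}$ over $\alpha\in\C$. Let $t_a=\tn{Y_a\Omega_R}$, so that $t_1=\tau$. Consider the $s$ matrices
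\begin{equation*}
 Y_a\Omega_R\quad(1\le a\le b_L),\qquad Y_auf_c^\Htran\quad(1\le a\le b_L,\ 2\le c\le b_R).
\end{equation*}
The first group spans $\mathcal S$, and the second group annihilates $f_1$. Their determinant is therefore block triangular in the basis $\{e_af_c^\Htran\}$. For $a\ge2$ we have $Y_a\Omega_Rf_1=\norm{y}e_a-\alpha_aWf_1$ and $Y_au=e_a-\alpha_ax$, while $Y_1\Omega_Rf_1=Wf_1$ and $Y_1u=x$. So the Euclidean volume spanned by the $s$ matrices is
\begin{equation*}
 \Gamma=\abs{e_1^\Htran Wf_1}\,\norm{y}^{b_L-1}\norm{x}^{b_R-1}=\abs{1+\xi}\,\norm{x}^{b_R}\norm{y}^{b_L},
\end{equation*}
where $\xi=e_1^\Htran L(S-vu^\Htran)\Omega_Rf_1/(\norm x\norm y)$.

By \cref{eq:det}, their volume in the norm $\tn\cdot$ is $\Delta\Gamma$. Gram--Schmidt orthogonalization bounds it by
\begin{equation*}
 \Delta\Gamma\le\prod_at_a\cdot\prod_a\prod_{c\ge2}\dist_\star(Y_auf_c^\Htran,\mathcal S).
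\end{equation*}
Put $A_L^2=\kappa^2Z_L/(b_L-1)$ and $A_R^2=\kappa^2Z_R/(b_R-1)$, with $A_R=1$ if $b_R=1$. We apply the AM--GM inequality to \cref{eq:left,eq:right}. It gives $\prod_at_a\le\tau^{b_L}A_L^{b_L-1}$, and it bounds the product over $c$ by $(A_Rt_a)^{b_R-1}$. Hence
\begin{equation*}
 \Delta\Gamma\le\tau^sA_L^{(b_L-1)b_R}A_R^{b_L(b_R-1)} .
\end{equation*}
Equivalently, $1/\tau\le\Delta^{-1/s}U_LU_R$, where
\begin{equation*}
 U_L=\abs{1+\xi}^{-1/s}\norm{x}^{-1/b_L}A_L^{1-1/b_L},\qquad U_R=\norm{y}^{-1/b_R}A_R^{1-1/b_R}.
\end{equation*}

\emph{Step 4: taking expectations.} Since $v^\Htran(S-vu^\Htran)=0$, the variable $\xi$ is a centered complex Gaussian, possibly zero, conditionally on $x$ and $\Omega_R$. Whatever its variance, its density is at most $4/(\pi e)$ on the disk $\abs{1+\xi}<1/2$. Therefore
\begin{equation*}
 \expt\bigl[\abs{1+\xi}^{-q}\mid x,\Omega_R\bigr]\le2+4/e<3.5\qquad\text{for }0\le q\le1 .
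\end{equation*}
Also $\expt\norm{x}^{-2}=1/(b_L-1)$, and likewise for $y$ when $b_R\geq2$.

If $b_R\ge2$, H\"older's inequality gives
\begin{equation*}
 \expt U_L^2\le\frac{3.5^{1/b_L}(\kappa^2m)^{1-1/b_L}}{b_L-1},\qquad
 \expt U_R^2\le\frac{(\kappa^2(m+b_L))^{1-1/b_R}}{b_R-1}.
\end{equation*}
We bound $\expt\,U_LU_R$ by the Cauchy--Schwarz inequality and use $(b_L-1)(b_R-1)\ge s/4$.

If $b_R=1$, then $U_R=1/\abs y$ depends only on $\Omega_R$ and has mean $\sqrt\pi$. H\"older's inequality gives
\begin{equation*}
 \expt[U_L\mid\Omega_R]\le3.5^{1/b_L}(b_L-1)^{-1/2}(\kappa\sqrt m)^{1-1/b_L},
\end{equation*}
and we use $b_L-1\ge s/2$ and $\sqrt{7\pi}<5$.

In both cases, $\expt\,U_LU_R\le5s^{-1/2}(\kappa\sqrt{m+b_L})^\gamma$. Since $C_j\le1/(\Delta\tau)$ by \cref{prop:formula}, this proves \cref{eq:main}.
\end{proof}

\subsection{Sharpness}
For normal matrices, the prefactor in \cref{eq:main} can be replaced by a constant, and there is a matching lower bound for every configuration of eigenvalues.

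\begin{theorem}\label{thm:sharp}
Let $T(z)=A-zI$, where $A$ is normal and has $m\ge2$ eigenvalues in $\region$, all simple. Let $b_L,b_R\ge1$ be arbitrary, and put
\begin{equation*}
 \widehat C_j=\norm{S_j}\,\Delta_j^{1+1/s}\,C_j,\qquad\sigma_j=\sum_{i\neq j}\frac1{\rho(\lambda_i,\lambda_j)} .
\end{equation*}
Then $\expt\,\widehat C_j\le\pi$ and $\expt\,\widehat C_j^{-1}\le8s\,\sigma_j^{1-1/s}$. Hence, with probability at least $1-2\delta$,
\begin{equation*}
 \frac{\delta}{8s\,\sigma_j^{1-1/s}}\cdot\frac{\Delta_j^{-1-1/s}}{\norm{S_j}}\le C_j\le\frac\pi\delta\cdot\frac{\Delta_j^{-1-1/s}}{\norm{S_j}} .
\end{equation*}
\end{theorem}

For example, take $m$ equispaced eigenvalues on the circle $\abs z=1/2$ in the unit disk. Then $\Delta_j$ is comparable to $m2^{-m}$, and $\sigma_j=\order(m\log m)$. Thus $C_j$ grows like $2^{m(1+1/s)}$ up to polynomial factors, and the exponent in \cref{eq:main} cannot be lowered.

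\begin{proof}[Proof of \cref{thm:sharp}]
The eigenvectors are orthonormal. So $W_i$ equals $\norm{S_i}x_iy_i^\Htran$ up to a unimodular factor, where all $x_i$ and $y_i$ are independent Gaussian vectors. We first show that, for Gaussian $x,y$ and any fixed nonzero linear map $M$ on $\C^s$,
\begin{equation}\label{eq:anti}
 \expt\frac{\norm M}{\norm{M(xy^\Htran)}}\le\pi,\qquad
 \expt\frac{\norm M\,\norm{xy^\Htran}_\fro}{\norm{M(xy^\Htran)}}\le\pi\sqrt s .
\end{equation}
Let $Y$, with $\norm Y_\fro=1$, be a leading right singular vector of $M$. Then $\norm{M(xy^\Htran)}\ge\norm M\abs{x^\Htran Yy}$, and averaging $1/\abs{x^\Htran Yy}$ over $x$ gives $\sqrt\pi/\norm{Yy}$. Since $\norm{Yy}^2$ is a convex combination of squared moduli of standard Gaussians, Jensen's inequality gives $\expt\norm{Yy}^{-1}\le\sqrt\pi$. This is the first bound. The second follows because the norms of $x$ and $y$ are independent of their directions, and $\expt(\norm x\norm y)^{-1}\ge s^{-1/2}$.

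By \cref{prop:formula}, $\widehat C_j=\Delta^{1/s}/\norm{\Theta(0)(x_jy_j^\Htran)}$. The function $\Theta$ is independent of $(x_j,y_j)$, and $\norm{\Theta(0)}\ge\Delta^{1/s}$ by \cref{eq:det}. So \cref{eq:anti} gives $\expt\,\widehat C_j\le\pi$.

For the lower bound, we estimate $\chi=\norm{\Theta(0)}\norm{\Theta(0)^{-1}}$. Fix $i\ne j$, and let $\Theta^{(i)}$ be the product for the poles other than $\lambda_i$ and $\lambda_j$. It is independent of $W_i$. By the construction in \cref{lem:BP}, up to a constant unitary factor,
\begin{equation*}
 \Theta=(I-\Pi+\varphi_i\Pi)\,\Theta^{(i)},
\end{equation*}
where $\Pi$ projects onto $\Theta^{(i)}(\lambda_i)W_i$. Hence $\Theta^{-1}$ has a simple pole at $\lambda_i$. The coefficient $D_i=\lim_{z\to\lambda_i}\varphi_i\Theta^{-1}$ has norm $\norm{W_i}_\fro/\norm{\Theta^{(i)}(\lambda_i)W_i}$. Since $\norm{\Theta(\lambda_i)}\le\norm{\Theta^{(i)}(\lambda_i)}$, \cref{eq:anti} shows that $V_i=\norm{\Theta(\lambda_i)}\norm{D_i}$ has mean at most $\pi\sqrt s$.

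Choose unit vectors $w,w'$ such that $\psi=w^\Htran\Theta w'$ satisfies $\psi(0)=\norm{\Theta(0)}$. The function
\begin{equation*}
 \psi\,\Theta^{-1}-\sum_{i\ne j}\psi(\lambda_i)D_i/\varphi_i
\end{equation*}
has no poles, and its norm on the circle is at most $1+\sum_iV_i$. Evaluating at $0$ gives $\chi\le1+2\sum_{i\neq j}V_i/\rho(\lambda_i,\lambda_j)$. As $\sigma_j\ge1$, it follows that $\expt\chi\le8\sqrt s\,\sigma_j$.

Finally, \cref{eq:det} implies $\norm{\Theta(0)}\le\Delta^{1/s}\chi^{1-1/s}$. The entries of $x_jy_j^\Htran$ are uncorrelated with unit variance, so
\begin{equation*}
 \expt[\widehat C_j^{-1}\mid\Theta]\le\Delta^{-1/s}\norm{\Theta(0)}_\fro\le\sqrt s\,\chi^{1-1/s}.
\end{equation*}
Jensen's inequality gives the bound on $\expt\,\widehat C_j^{-1}$, and Markov's inequality gives the last claim.
\end{proof}

\section{Approximants with rank-one residues}\label{sec:rankone}
The lower bound \cref{eq:floor} arises because a common denominator allows arbitrary residues, whereas the residue at a simple eigenvalue has rank one. Approximants of McMillan degree $m$, such as the Hankel and Loewner realizations in \cite{BEG}, retain this structure. We show that they are much less sensitive.

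\begin{theorem}\label{thm:rankone}
Let all eigenvalues of $T$ in $\region$ be simple, and let $b_L=b_R=b\ge2$. There is a random variable $C_j'$ with
\begin{equation*}
 \expt\,C_j'\le\frac8b\,\bigl(\kappa_j^2(m+b)\bigr)^{1-1/b}\,\frac{\Delta_j^{-2/b}}{\norm{S_j}}
\end{equation*}
such that, almost surely, the following holds. Every admissible $R$ with $m$ simple poles, rank-one residues and $\norm{F-R}_{\fro,\infty}\le\eps$ has a pole $\widehat\lambda_j$ with
\begin{equation*}
 \rho(\widehat\lambda_j,\lambda_j)\le C_j'\eps+\order(\eps^2)\qquad\text{as }\eps\to0,
\end{equation*}
where the hidden constant depends on $F$ but not on $R$.
\end{theorem}

Unlike $1+1/b^2$, the exponent $2/b$ tends to zero as $b$ grows. It is already the smaller of the two for $b=2$.

\begin{proof}
As before, let $\region$ be the unit disk and $\lambda_j=0$. Write $S_i=\norm{S_i}v_iu_i^\Htran$ with unit vectors, and put $x_i=Lv_i$ and $y_i=\Omega_R^\Htran u_i$. Let $\Theta_L$ be the $b\times b$ product for the module $\spa{[x_i/\varphi_i]:i\neq j}$, and put $\tau_L=\norm{\Theta_L(0)x_j}$. Multiplying $\Theta_L$ on the left by a suitable unit row vector gives $h_L\in\A$ with
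\begin{equation*}
 \norm{h_L}_\infty\le1,\qquad h_L(0)x_j=\tau_L,\qquad h_L(\lambda_i)x_i=0\quad(i\ne j).
\end{equation*}
By transposition, we obtain a number $\tau_R$ and a column $h_R$ with the same properties relative to the rows $y_i^\Htran$. Set $C_j'=1/(\norm{S_j}\tau_L\tau_R)$.

For a $b\times1$ sketch with a Gaussian right vector $\omega$, \cref{prop:formula} gives $K_j=1/(\norm{S_j}\abs{u_j^\Htran\omega}\tau_L)$. Thus \cref{thm:main} yields
\begin{equation*}
 \sqrt\pi\,\expt\,\tau_L^{-1}\le5b^{-1/2}\bigl(\kappa_j\sqrt{m+b}\bigr)^{1-1/b}\Delta_j^{-1/b}.
\end{equation*}
The same bound holds for $\tau_R$, which is independent of $\tau_L$. Since $25/\pi<8$, the bound on $\expt\,C_j'$ follows.

By \cref{thm:incl}(b), the poles of $R$ satisfy $\widehat\lambda_i=\lambda_i+\order(\eps)$. The maximum principle, applied to $B\widehat B(F-R)$, shows that $F-R=\order(\eps)$ on small fixed circles around the $\lambda_i$. So the residues of $R$ and $F$ differ by $\order(\eps)$. Having rank one, the residue of $R$ at $\widehat\lambda_i$ is a bounded multiple of $(x_i+\order(\eps))(y_i+\order(\eps))^\Htran$.

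Now consider $f=h_L(F-R)h_R$, which satisfies $\norm f_\infty\le\eps$. For $i\neq j$, the term $h_LFh_R$ has no pole at $\lambda_i$, and $h_LRh_R$ has a residue of size $\order(\eps^2)$ at $\widehat\lambda_i$. Subtracting these poles leaves a function $\widetilde f$ with $\norm{\widetilde f}_\infty\le\eps+\order(\eps^2)$ and poles only at $0$ and $\widehat\lambda_j$. If $\widehat\lambda_j\neq0$, then $z\varphi_{\widehat\lambda_j}\widetilde f\in\A$ has modulus $\rho(\widehat\lambda_j,\lambda_j)/C_j'$ at $0$. The maximum principle completes the proof.
\end{proof}

\section{Concluding remarks}
We have determined the worst-case accuracy of eigenvalues obtained from a rational approximation of the sketched resolvent. With a common denominator, the amplification caused by neighboring eigenvalues is $\Delta_j^{-1-1/s}$. Block probing can therefore recover up to half of the digits lost to this amplification, and $b=2$ already recovers three quarters of that half. The rest requires zooming in or rank-one residues.

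Some questions remain open. The one-sided bound \cref{eq:onesided} does not involve the condition number of the eigenvalue, but we do not know whether the factor $\widetilde\kappa_j^{1-2/b}$ in \cref{eq:intro} is needed for square probing with $b\ge3$. The lower bound with exponent $1+1/s$ is proved only for normal matrices, and we have not proved that the exponent $2/b$ is optimal. Finally, \cref{lem:gauss} relies on complex Gaussians, so real probing needs a different argument.

\end{document}
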